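\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbH}{\mathbb{H}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\del}{\partial}
\newcommand{\dbar}{\bar{\partial}}
\newcommand{\im}{\mathrm{im}\,}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\Br}{\mathrm{Bar}}
\newcommand{\Spin}{\mathrm{Spin}}

\newtheorem{defn}{Definition}[section]
\newtheorem{prop}[defn]{Proposition}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{cor}[defn]{Corollary}
{\theoremstyle{remark}\newtheorem{rem}[defn]{Remark}}
\numberwithin{equation}{section}

\title{Strong formality of hyperk\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every compact hyperk\"ahler manifold is strongly formal: its bigraded algebra
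of forms, with both differentials and the real structure, is weakly equivalent to its cohomology.
We deduce that in the simply-connected case the mixed Hodge structures on all homotopy groups
split over $\bbR$. For simple hyperk\"ahler manifolds the splitting is invariant under deformations.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Deligne, Griffiths, Morgan and Sullivan \cite{DGMS}, the de Rham algebra
of a compact K\"ahler manifold is quasi-isomorphic to its cohomology. One can ask for more,
namely that the quasi-isomorphisms respect the bigrading and both operators $\del$ and $\dbar$.
This property, called strong formality, was introduced by Milivojevi\'c and Stelzig \cite{MS}.
It is obstructed by the Aeppli-Bott-Chern-Massey products of Angella and Tomassini \cite{AT},
and it does not follow from the K\"ahler condition: Placini, Stelzig and Zoller \cite{PSZ1} showed
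that it fails for all curves of genus at least two and for some simply-connected projective threefolds.
The problem is therefore to find out which K\"ahler manifolds are strongly formal.
The answer is positive for Hermitian symmetric spaces and for manifolds of dimension at least two with
a Hodge diamond of complete intersection type, in particular for K3 surfaces \cite{St}.
It is also positive for toric and homogeneous K\"ahler manifolds \cite{PSZ2}.

We solve this problem for hyperk\"ahler manifolds. Our main result (Theorem \ref{thm_main}) says that
all compact hyperk\"ahler manifolds are strongly formal, compatibly with complex conjugation and functorially
for triholomorphic maps. There is no restriction on the deformation type or on the Betti numbers.
More generally, a compact K\"ahler manifold with vanishing real first Chern class is strongly formal
whenever its Beauville-Bogomolov decomposition has no Calabi-Yau factor of dimension at least three
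(Theorem \ref{thm_quot}).

The proof is short. The forms on a hyperk\"ahler manifold carry four anticommuting differentials,
whose Hodge theory was developed by Verbitsky \cite{Ve1}, \cite{Ve3}. In \cite{DGMS} one passes to
the kernel of $d^c$ to get a model for $d$. We pass to the common kernel of two of the four differentials
and get a model for the other two.

The homotopy groups of a simply-connected compact K\"ahler manifold carry mixed Hodge structures
\cite{Mo}, \cite{Ha}, and in general these are not determined by the cohomology ring with its Hodge structure \cite{CCM}.
For hyperk\"ahler manifolds we show that they split over $\bbR$, so that as real mixed Hodge
structures they are so determined, see Theorem \ref{thm_split}.

In section \ref{sec_def} we prove that this splitting does not change when a simple
hyperk\"ahler manifold is deformed (Theorem \ref{thm_def}). Using the monodromy action,
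we then show for $b_2\ge 4$ that the parts of even and odd weight split off from each other
already over $\bbQ$ (Theorem \ref{thm_rat}). We do not prove that the whole splitting is rational.

\section{Formality of complex manifolds}

This section collects the definitions related to strong formality, following \cite{MS} and \cite{St},
and the description of the mixed Hodge structure on homotopy groups.

\subsection{Bidifferential algebras}

A bidifferential algebra is a unital bigraded $\bbC$-algebra $A=\bigoplus A^{p,q}$,
graded commutative for the total degree, with derivations $\del$ and $\dbar$ of bidegrees $(1,0)$
and $(0,1)$, such that $d=\del+\dbar$ has square zero. A real structure on $A$ is an antilinear
multiplicative involution that commutes with $d$ and exchanges $A^{p,q}$ and $A^{q,p}$.
For a complex manifold $X$ we denote by $A_X$ the algebra of smooth complex-valued forms, and by
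$A_{X,\bbR}$ its real part. The Bott-Chern and Aeppli cohomology of $A$ are
$$
H_{BC}(A)=\frac{\ker\del\cap\ker\dbar}{\im\del\dbar},\qquad
H_{Ae}(A)=\frac{\ker\del\dbar}{\im\del+\im\dbar}.
$$
A morphism of bidifferential algebras is a weak equivalence, if it induces isomorphisms on both of them.

\begin{defn}
A complex manifold $X$ is strongly formal, if $A_X$ can be connected by a chain of weak equivalences
to an algebra with $\del=\dbar=0$. It is strongly formal over $\bbR$, if the chain can be chosen
to consist of algebras with real structures and morphisms that preserve them.
\end{defn}

Let $E$ be the exterior algebra with generators $\del$ and $\dbar$. Every bidifferential algebra is an $E$-module.

\begin{lem}\label{lem_free}
Assume that $A=\HH\oplus A'$ as an $E$-module, where $\del$ and $\dbar$ vanish on $\HH$, and $A'$ is free.
Then $\HH$ maps isomorphically onto $H_{BC}(A)$, $H_{Ae}(A)$, $H(A,d)$ and $H(A,\dbar)$.
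\end{lem}
\begin{proof}
The four functors commute with direct sums, so it suffices to check that they vanish on $E$.
In $E$ the common kernel of $\del$ and $\dbar$ is spanned by $\del\dbar$, and the kernel of $\del\dbar$ is
spanned by $\del$, $\dbar$ and $\del\dbar$. Multiplication by a non-zero vector makes an exterior algebra
into an acyclic complex.
\end{proof}

\subsection{Homotopy groups}\label{sec_bar}

Let $X$ be a simply-connected compact K\"ahler manifold with a base point, and put
$\pi^k=\mathrm{Hom}(\pi_k(X),\bbQ)$ for $k\ge 2$. We recall the construction of the mixed Hodge
structure (MHS) on $\pi^k$ from \cite{Ha}.

For an augmented commutative differential graded algebra $A$ let $\Br(A)$ be its reduced bar construction.
It is spanned by the symbols $[a_1|\ldots|a_l]$ with $a_j\in A$ of positive degree.
Such a symbol has length $l$ and degree $\sum\deg a_j-l$. The cohomology of $\Br(A_X)$
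is the cohomology algebra of the loop space of $X$, and its space of indecomposables in degree $k-1$
is $\pi^k_\bbC$. The Hodge filtration $F$ is induced by that of $A_X$. The weight filtration on the cohomology in degree $m$
is defined as follows: $W_{m+l}$ consists of the classes of cocycles that are sums of symbols of length at most $l$.
The filtration $W$ is defined over $\bbQ$ and depends only on the homotopy type of $X$.

A quasi-isomorphism between algebras with $H^0=\bbC$ and $H^1=0$ induces an isomorphism on the cohomology
of the bar constructions, and this isomorphism identifies the filtrations $W$.

\begin{defn}
A mixed Hodge structure $U$ splits over $\bbR$, if there is an isomorphism of real mixed Hodge structures
$s\colon \gr^W U_\bbR\to U_\bbR$ that induces the identity on $\gr^W U_\bbR$.
\end{defn}

There are no non-zero morphisms between pure Hodge structures of different weights. Hence $s$ is unique if it exists,
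and $U$ is a direct sum of pure rational Hodge structures if and only if $s$ is defined over $\bbQ$.

\section{The algebra of forms on a hyperk\"ahler manifold}

In this section $(X,g,I,J,K)$ is a compact connected hyperk\"ahler manifold, not necessarily simply-connected.
Unless we say otherwise, $X$ is considered with the complex structure $I$. We write
$H_X=H^*(X,\bbC)$ for the cohomology algebra with its Hodge decomposition, its real structure
and zero differentials.

\subsection{The four differentials}

The algebra of quaternions $\bbH$ acts on $TX$ by parallel endomorphisms, and we transfer this action
to $T^*X$ using the metric. Let $\nabla$ be the Levi-Civita connection, $e_j$ a local frame of $TX$
and $e^j$ the dual frame. For $a\in\bbH$ define
$$
d_a=\sum_j (a e^j)\wedge\nabla_{e_j}.
$$
This is a real derivation of $A_X$ of degree one. It depends $\bbR$-linearly on $a$, and $d_1=d$.

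The action of a unit quaternion $u$ on $T^*X$ extends to an algebra automorphism $\rho(u)$ of $A_X$.
It is orthogonal and commutes with $\nabla$, so that
\begin{equation}\label{eqn_conj}
\rho(u)\,d_a\,\rho(u)^{-1}=d_{ua},\qquad \rho(u)\,d_a^*\,\rho(u)^{-1}=d_{ua}^*.
\end{equation}
A purely imaginary unit quaternion $L$ is a complex structure for which $g$ is K\"ahler.
The automorphism $\rho(e^{\theta L})$ multiplies the forms of type $(p,q)$ with respect to $L$ by $e^{i(q-p)\theta}$.
In particular, $d_L=\rho(L)d\rho(L)^{-1}$ is the operator $d^c=i(\dbar-\del)$ of the complex structure $L$.

The following identities are standard, see \cite{Ve1}, \cite{Ve3}. We denote by $\Delta$ the Laplacian of $d$
and by $\langle\, ,\rangle$ the Euclidean scalar product on $\bbH$.

\begin{lem}\label{lem_id}
For all $a,b\in\bbH$ we have
$$
d_ad_b+d_bd_a=0,\qquad d_ad_b^*+d_b^*d_a=\langle a,b\rangle\Delta.
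$$
\end{lem}
\begin{proof}
For $a=b=1$ this is clear. For $a=1$ and $b=L$ a purely imaginary unit quaternion these are the K\"ahler identities
$dd^c+d^cd=0$ and $d(d^c)^*+(d^c)^*d=0$. By linearity the lemma holds for $a=1$ and all $b$.

Every unit quaternion $u$ is of the form $e^{\theta L}$. The Laplacian preserves the type decomposition
of $L$, hence it commutes with $\rho(u)$. Conjugating by $\rho(u)$ and using (\ref{eqn_conj}), we get the
identities for the pair $(u,ub)$. The general case follows by rescaling.
\end{proof}

Let $\HH\subset A_X$ be the space of harmonic forms and $A'=\im\Delta$, so that $A_X=\HH\oplus A'$.
By the lemma, $A_X$ is a module over the exterior algebra $\Lambda\bbH$ of the real vector space $\bbH$,
where $a$ acts as $d_a$.

\begin{lem}\label{lem_cliff}
All $d_a$ vanish on $\HH$ and preserve $A'$. There exist a complex vector space $R$ and an
isomorphism of $\Lambda\bbH$-modules $A'\simeq\Lambda\bbH\otimes_\bbR R$.
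\end{lem}
\begin{proof}
For a unit quaternion $a$ we have $\Delta=d_ad_a^*+d_a^*d_a$ and $d_a^2=0$. Therefore $d_a$ and $d_a^*$
vanish on $\HH$ and commute with $\Delta$. On $A'$ the Laplacian is invertible, and we put
$\iota_a=\Delta^{-1}d_a^*$. By Lemma \ref{lem_id} the operators $d_a$ anticommute with each other, the same holds for the $\iota_a$,
and $d_a\iota_b+\iota_bd_a=\langle a,b\rangle$. These are the defining relations of the Clifford algebra
of $\bbH\oplus\bbH^*$, which is the matrix algebra $\mathrm{End}(\Lambda\bbH)$. Any module over it is a direct sum
of copies of $\Lambda\bbH$.
\end{proof}

\subsection{Common kernels}

Let $P\subset\bbH$ be a non-zero real subspace with basis $a_1,\ldots,a_r$. Define
$$
Z_P=\bigcap_{a\in P}\ker d_a,\qquad B_P=d_{a_1}\cdots d_{a_r}A_X.
$$
The space $Z_P$ is a graded subalgebra of $A_X$. Both $Z_P$ and $B_P$ are preserved by complex conjugation
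and by all $d_a$, $a\in\bbH$. Let $p\colon Z_P\to H_X$ be the map that sends a form to the cohomology class
of its harmonic part.

\begin{prop}\label{prop_ker}
We have $Z_P=\HH\oplus B_P$, and $B_P$ is a free module over $\Lambda P^\perp$.
The map $p$ is a homomorphism of algebras with kernel $B_P$, and $p\circ d_a=0$ for all $a\in\bbH$.
\end{prop}
\begin{proof}
In $\Lambda\bbH=\Lambda P^\perp\otimes\Lambda P$ the common kernel of the elements of $P$ and
the image of $a_1\cdots a_r$ are both equal to $\Lambda P^\perp\otimes\Lambda^rP$.
Together with Lemma \ref{lem_cliff} this proves the first sentence. It also shows that $\ker p=B_P$ and
$d_aZ_P\subset B_P$.

For $z\in Z_P$ and $x\in A_X$ the Leibniz rule gives
$$
z\wedge d_{a_1}\cdots d_{a_r}x=\pm\, d_{a_1}\cdots d_{a_r}(z\wedge x),
$$
so $B_P$ is an ideal of $Z_P$. Hence it is enough to check that $p(x\wedge y)=p(x)p(y)$ for harmonic $x$ and $y$.
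The form $x\wedge y$ is then $d$-closed, so it is cohomologous to its harmonic part, and
$p(x\wedge y)=[x\wedge y]=[x][y]$.
\end{proof}

If $P$ consists of imaginary quaternions, then $1\in P^\perp$ and $B_P$ is acyclic for $d$.
In this case we get quasi-isomorphisms of algebras with differential $d$:
\begin{equation}\label{eqn_zigzag}
A_X\hookleftarrow Z_P\stackrel{p}{\longrightarrow}H_X.
\end{equation}
For $P=\bbR L$ this is the diagram of \cite{DGMS} for the complex structure $L$.

\subsection{Main result}

We now take for $P$ the plane spanned by $J$ and $K$, and write
$$
Z_X=\ker d_J\cap\ker d_K,\qquad B_X=d_Jd_KA_X.
$$
A map between hyperk\"ahler manifolds is called triholomorphic, if it is holomorphic for $I$, $J$ and $K$.

\begin{thm}\label{thm_main}
Every compact hyperk\"ahler manifold $X$ is strongly formal over $\bbR$. More precisely,
$$
A_X\hookleftarrow Z_X\stackrel{p}{\longrightarrow}H_X
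$$
are weak equivalences of bidifferential algebras with real structures. This diagram is functorial
for triholomorphic maps.
\end{thm}
\begin{proof}
Left multiplication by $e^{\theta I}$ preserves the plane $P$. By (\ref{eqn_conj}) the graded subalgebra $Z_X$
is invariant under all $\rho(e^{\theta I})$, so it is the sum of its components of type $(p,q)$.
The operators $\del$ and $\dbar$ form a basis of the complex span of $d_1$ and $d_I$.
Hence they preserve $Z_X$, and $E=\Lambda P^\perp\otimes\bbC$. Thus $Z_X$ is a bidifferential subalgebra
of $A_X$, stable under conjugation. The harmonic projection is real and preserves the bidegree.
By Proposition \ref{prop_ker}, $p$ is a morphism of bidifferential algebras with real structures.

We have $A_X=\HH\oplus A'$ and $Z_X=\HH\oplus B_X$. The $E$-modules $A'$ and $B_X$ are free by
Lemma \ref{lem_cliff} and Proposition \ref{prop_ker}. Lemma \ref{lem_free} identifies the
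Bott-Chern and Aeppli cohomology of all three algebras with $\HH$, and both morphisms induce
the identity of $\HH$.

Let $f\colon X\to Y$ be triholomorphic. Then $f^*$ commutes with the operators $d^c$ of $J$ and $K$,
so it maps $Z_Y$ to $Z_X$ and $B_Y$ to $B_X$. For a harmonic form $y$ on $Y$ the form $f^*y$ is $d$-closed,
hence $p(f^*y)=[f^*y]=f^*p(y)$. It follows that $f^*$ commutes with $p$.
\end{proof}

Aeppli-Bott-Chern-Massey products are obstructions to strong formality, see \cite{MS}. So we get:

\begin{cor}
A compact hyperk\"ahler manifold has no non-trivial Aeppli-Bott-Chern-Massey products.
\end{cor}

Recall that a compact K\"ahler manifold is called simple hyperk\"ahler, if it is simply-connected and
its space of holomorphic two-forms is generated by a symplectic form. By \cite{Be},
any compact K\"ahler manifold with vanishing real first Chern class has a finite \'etale cover
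that is a product of a torus, simple hyperk\"ahler manifolds and Calabi-Yau manifolds of dimension at least three.

\begin{thm}\label{thm_quot}
Let $Y$ be a compact K\"ahler manifold with a finite \'etale cover $\tilde{Y}=T\times X_1\times\ldots\times X_m$,
where $T$ is a complex torus and the $X_j$ are simple hyperk\"ahler. Then $Y$ is strongly formal over $\bbR$.
\end{thm}
\begin{proof}
The Galois closure of the cover has the same form, so we assume that $Y=\tilde{Y}/G$ for a finite group $G$.
Choose a Ricci-flat K\"ahler metric on $Y$. The K\"ahler class of its pull-back is a sum of classes coming from the factors.
By uniqueness of Ricci-flat metrics in a K\"ahler class, the pull-back is the product of a flat
metric and hyperk\"ahler metrics.

The group $G$ preserves the de Rham decomposition. So each of its elements is the product of an isometry of $T$ and
holomorphic isometries $X_j\to X_{\tau(j)}$, where $\tau$ is a permutation. Such an isometry
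takes a holomorphic symplectic form to a holomorphic symplectic form. Hence it matches the planes spanned by $J$ and $K$,
and identifies $Z_{X_{\tau(j)}}$ with $Z_{X_j}$. Let $\HH_T$ be the algebra of
translation-invariant forms on $T$. We get $G$-equivariant morphisms of bidifferential algebras with real structures
$$
A_{\tilde{Y}}\longleftarrow C=\HH_T\otimes Z_{X_1}\otimes\ldots\otimes Z_{X_m}\longrightarrow H_{\tilde{Y}}.
$$
The tensor product of a free $E$-module with any $E$-module is free. Therefore $C$ is the direct sum
of the space of harmonic forms on $\tilde{Y}$ and a free module. The same is true for $A_{\tilde{Y}}$:
this follows from the K\"ahler identities, as in Lemma \ref{lem_cliff}. By Lemma \ref{lem_free} both morphisms
are weak equivalences. They remain so after passing to $G$-invariants, because this functor is exact.
Since $A_{\tilde{Y}}^G=A_Y$, the theorem follows.
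\end{proof}

\begin{rem}
The theorem applies, for example, to all Enriques manifolds, although they carry no hyperk\"ahler structure.
Our argument gives no information about Calabi-Yau factors.
\end{rem}

\subsection{Splitting of the mixed Hodge structures on homotopy groups}\label{sec_split}

Assume that $X$ is simply-connected. Define the weight of a symbol $[h_1|\ldots|h_l]\in\Br(H_X)$
to be $\sum\deg h_j$, the sum of its degree and its length. The differential of $H_X$ is zero,
so the differential of $\Br(H_X)$ only multiplies neighbouring entries. It preserves the weight, the
Hodge type and the rational structure. Let $Q^k$ be the space of indecomposables of degree $k-1$ in the
rational cohomology of $\Br(H_X)$. Then
$$
Q^k=\bigoplus_w Q^k_w,
$$
where $Q^k_w$ is a pure Hodge structure of weight $w$. It is a subquotient of a sum of tensor products
$H^{i_1}(X,\bbQ)\otimes\ldots\otimes H^{i_l}(X,\bbQ)$ with $i_1+\ldots+i_l=w$.
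Since $X$ is formal, the spectral sequence of the length filtration gives a canonical isomorphism
$\gr^W_w\pi^k\simeq Q^k_w$. It is defined over $\bbQ$ and is functorial for diffeomorphisms.

For any non-zero subspace $P$ of imaginary quaternions, the diagram (\ref{eqn_zigzag})
consists of real quasi-isomorphisms and induces the identity on $H_X$. Applying the bar construction,
we get a splitting of the weight filtration
$$
s_P\colon Q^k_\bbR\stackrel{\sim}{\longrightarrow}\pi^k_\bbR.
$$

\begin{thm}\label{thm_split}
Let $X$ be a simply-connected compact hyperk\"ahler manifold. Then the mixed Hodge structure on $\pi^k$
splits over $\bbR$ for all $k$. The splitting is $s_P$, where $P$ is the plane spanned by $J$ and $K$.
\end{thm}
\begin{proof}
The ideal $B_X$ is concentrated in degrees at least two, so $Z_X^0=\bbC$ and $Z_X^1=0$.
Hence in each degree of $\Br(Z_X)$ the length is bounded, and the filtration $F$ defined by the bigrading is finite.
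By Lemma \ref{lem_free} the map $p\colon Z_X\to H_X$ is a quasi-isomorphism both for $d$ and for $\dbar$.
The K\"unneth formula shows that $\Br(p)$ is a filtered quasi-isomorphism for the length filtration.
The complex $\gr_F\Br(Z_X)$ is the bar construction of $(Z_X,\dbar)$, so for the same reason
$\Br(p)$ is a filtered quasi-isomorphism for $F$. Therefore $p$ identifies the cohomology of $\Br(Z_X)$,
with its real structure and filtrations $W$ and $F$, with the cohomology of $\Br(H_X)$.
The latter is a direct sum of pure Hodge structures.

The inclusion $Z_X\subset A_X$ induces a bijection on the cohomology of the bar constructions.
This bijection is real and preserves $W$ and $F$, so it is an isomorphism of real MHS.
All these maps are multiplicative, and we conclude by passing to indecomposables.
\end{proof}

\section{Deformations and the rational structure}\label{sec_def}

In this section $X$ is a simple hyperk\"ahler manifold. We consider the complex structures of hyperk\"ahler type
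on the underlying smooth manifold up to isotopy, and denote by $\mathcal{T}$ the connected component
of this Teichm\"uller space that contains $X$. The filtered vector space $(\pi^k,W)$ does not depend
on the complex structure. For $I\in\mathcal{T}$ let $s(I)\colon Q^k_\bbR\to\pi^k_\bbR$ be the splitting of the
corresponding MHS. It exists by Theorem \ref{thm_split}, and being unique it does not depend on the choice of a metric.

\subsection{Twistor lines}

The purely imaginary unit quaternions of a hyperk\"ahler structure form a sphere in $\mathcal{T}$, called
a twistor line. Any two points of $\mathcal{T}$ can be joined by a finite chain of twistor lines,
see \cite[Theorem 3.2]{Ve2} and \cite{Ve4}.

\begin{thm}\label{thm_def}
The splitting $s(I)$ does not depend on $I\in\mathcal{T}$. In particular, if the MHS on $\pi^k$
splits over $\bbQ$ for one manifold in a deformation class, then it splits over $\bbQ$ for all of them.
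\end{thm}
\begin{proof}
Fix a hyperk\"ahler structure. If $P'\subset P$ are non-zero subspaces of imaginary quaternions,
then $Z_P\subset Z_{P'}$, and this inclusion commutes with both maps in (\ref{eqn_zigzag}). Hence $s_P=s_{P'}$.

Let $L_1$, $L_2$ be two points of the twistor line, and let $P_j$ be the plane of imaginary quaternions orthogonal to $L_j$.
By Theorem \ref{thm_split} we have $s(L_j)=s_{P_j}$. Two planes in a three-dimensional space intersect non-trivially, so
$$
s(L_1)=s_{P_1\cap P_2}=s(L_2).
$$
Thus $s$ is constant on twistor lines, and therefore on $\mathcal{T}$.
\end{proof}

We will denote this splitting by $s$.

\subsection{Monodromy}

Let $V=H^2(X,\bbQ)$ and let $q$ be the Beauville-Bogomolov-Fujiki form. The group $\Spin(V,q)$
acts on $H^*(X,\bbQ)$ by automorphisms of the graded algebra. The operator that multiplies $H^{p,q}$
by $i(p-q)$ comes from an element $\omega\in\mathfrak{so}(V_\bbR,q)$, see \cite{LL}, \cite{Ve2}.
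Hence $\Spin(V,q)$ acts on each $Q^k_w$, and every subrepresentation of $Q^k_w$ is a Hodge substructure.

Let $\Gamma$ be the subgroup of the mapping class group that preserves $\mathcal{T}$. We need two facts about it.
First, its image in $\mathrm{O}(H^2(X,\bbZ),q)$ has finite index \cite{Ve4}.
Second, a subgroup of finite index in $\Gamma$ acts on $H^*(X,\bbQ)$ through the image of the algebraic group $\Spin(V,q)$.
This follows from \cite[Lemma 3.1]{So}, where the same is proved for any arithmetic group of automorphisms of the
cohomology algebra that fix the Pontryagin classes. If $b_2(X)\ge 4$, these facts and the Borel density theorem show that
the Zariski closure of the image of $\Gamma$ in $\mathrm{GL}(H^*(X,\bbQ))$ contains the image of $\Spin(V,q)$.

\begin{thm}\label{thm_rat}
Assume that $b_2(X)\ge 4$, and let $Q^k=\bigoplus_\mu Q^k(\mu)$ be the isotypic decomposition
of the rational representation $Q^k$ of $\Spin(V,q)$. Then there is a decomposition of rational mixed Hodge structures
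$$
\pi^k=\bigoplus_\mu\pi^k(\mu),\qquad \gr^W\pi^k(\mu)=Q^k(\mu),
$$
that does not depend on $I\in\mathcal{T}$. The weights of each summand have the same parity.
In particular, $W_w\pi^k/W_{w-2}\pi^k$ splits over $\bbQ$ for all $k$ and $w$.
\end{thm}
\begin{proof}
The group $\Gamma$ acts on $\pi^k$ preserving $W$. Its action on $Q^k=\gr^W\pi^k$ is induced by the action on
the cohomology algebra. An element $\gamma\in\Gamma$ takes $s(I)$ to $s(\gamma I)$, so
by Theorem \ref{thm_def} the splitting $s$ is $\Gamma$-equivariant.

The $\Gamma$-equivariant splittings of $W$ are the solutions of a system of inhomogeneous linear equations with rational
coefficients. This system has the real solution $s$, hence it has a rational solution $s_0$.
The automorphism $s_0^{-1}s$ of $Q^k_\bbR$ commutes with $\Gamma$, and so with $\Spin(V,q)$.
It therefore preserves each $Q^k(\mu)_\bbR$. Put $\pi^k(\mu)=s_0(Q^k(\mu))$. This subspace is rational, and
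$$
\pi^k(\mu)_\bbR=s(Q^k(\mu)_\bbR).
$$
For every $I\in\mathcal{T}$ the space $Q^k(\mu)$ is a sum of Hodge substructures of the $Q^k_w$, and $s$ is
an isomorphism of real MHS. Hence $\pi^k(\mu)$ is a mixed Hodge substructure.

The element $\exp(\pi\omega)\in\Spin(V_\bbR,q)$ acts on $H^j(X,\bbR)$ as $(-1)^j$, and thus on $Q^k_w$ as $(-1)^w$.
It acts trivially on $V$, so it is one of the central elements $\pm1$. Consequently it acts on $Q^k(\mu)$
by a single sign, and this sign determines the parity of the weights.
\end{proof}

\begin{rem}
The splitting $s$ is rational on every component $Q^k(\mu)$ that is concentrated in one weight.
For the other components we have only shown that the obstruction to splitting over $\bbQ$ is real,
$\Spin(V,q)$-invariant and constant on $\mathcal{T}$. We do not know whether it vanishes for every deformation type.
\end{rem}

\end{document}
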